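# A short proof of the flexible sunflower theorem and of exponential open embedding dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that the open embedding dimension of an intersection complete code can be exponential in the number of neurons. The geometric core of his paper is the flexible sunflower theorem, which he derives from Tverberg's theorem and an analysis of generic supporting hyperplanes. We prove it using only Helly's theorem and one nearest-point argument, and obtain a stronger statement with no extra work. We also give short, self-contained proofs of the four embedding dimension results listed in his abstract.

## 1. Results and background

For a family $\mathcal U=(U_1,\dots,U_n)$ of subsets of $\mathbb R^d$, the *word* at a point $x$ is $w_{\mathcal U}(x)=\{i:x\in U_i\}$. The family *realizes* the code $\{w_{\mathcal U}(x):x\in\mathbb R^d\}\subseteq 2^{[n]}$. As in [1], codes contain $\emptyset$. The least dimension in which a code $\mathcal C$ is realized by open convex sets is $\operatorname{odim}\mathcal C$. For closed convex sets it is $\operatorname{cdim}\mathcal C$. A code is *intersection complete* if it is closed under intersections.

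A family of convex sets is a *$k$-flexible sunflower* if its *center* $U=\bigcap_iU_i$ is nonempty and every point outside $U$ lies in at most $k$ of the sets.

The main geometric theorem of [1] and the main application of sunflowers there are as follows.

**Theorem 1** ([1, Theorem 1.13]). *Let $U_1,\dots,U_n$ be an open $k$-flexible sunflower in $\mathbb R^d$, and let $p_i\in U_i$. If $n\ge dk+1$, then $\operatorname{conv}\{p_1,\dots,p_n\}$ meets the center. For all $d\ge2$ and $k\ge1$, this can fail when $n=dk$.*

**Theorem 2** ([1, Theorem 1.11]). *Let $\Delta\subseteq2^{[n]}$ be a simplicial complex with $m\ge2$ facets. Then*
$$\mathcal S_\Delta=\Delta\cup\{\sigma\cup\{n+1\}:\sigma\in\Delta\}\cup\{[n]\}$$
*is intersection complete, has $m+1$ maximal words, and satisfies $\operatorname{odim}\mathcal S_\Delta=m$.*

### Previous proofs

The planar three-set obstruction goes back to Lienkaemper, Shiu and Woodstock [3]. Jeffs proved the case $k=1$ of Theorem 1 in [2] and the general case in [1]. The latter is the simplest proof of Theorem 1 known to me, although I could not search the literature. It has five steps:

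1. Define "well-supported" boundary points of the center and prove that they are dense in its boundary.
2. Prove that supporting halfspaces at a dense set of boundary points cut out the center, up to closure.
3. Prove that a supporting halfspace at a well-supported point contains all but at most $k$ of the sets.
4. Perturb the $p_i$, separate them strictly from the center, and move them into the separating hyperplane.
5. Apply Tverberg's theorem in that hyperplane.

Theorem 2 is deduced in [1] from the case $k=1$ and a realization theorem of Cruz, Giusti, Itskov and Kronholm [4].

### What is new

The proof in Section 2 removes steps 1–4 in favor of one nearest-point computation, and it replaces Tverberg's theorem by Helly's. It uses no density argument, separation theorem or reduction to a hyperplane. It also proves the following stronger statement, which has no sunflower hypothesis.

**Theorem 3.** *Let $U_1,\dots,U_n\subseteq\mathbb R^d$ be open convex sets with nonempty intersection $U$. If some convex set disjoint from $U$ meets every $U_i$, then some set of at most $d$ points outside $U$ meets every $U_i$.*

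Section 3 proves Theorem 2, including its upper bound. Section 4 proves the remaining results in the abstract of [1].

Our use of Helly's theorem adapts the classical proof of Rado's centerpoint theorem (see [5, Chapter 1]). Touching a boundary with an interior ball is a standard device in convexity and analysis. The appendix recalls the short proof of Helly's theorem, so no argument below depends on a citation.

**Helly's theorem.** *A finite family of convex sets in $\mathbb R^d$ has a common point if every subfamily of at most $d+1$ sets does.*

## 2. Proof of Theorems 1 and 3

Let $U$ be the center and put $P=\operatorname{conv}\{p_1,\dots,p_n\}$. Since $n>dk$,

$$\text{no set of at most $d$ points outside $U$ meets every $U_i$.}\tag{$*$}$$

We show that $(*)$ alone forces $P$ to meet $U$. This proves the first assertion of Theorem 1. It also proves Theorem 3, by contraposition, on choosing the $p_i$ in the given convex set.

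**Step 1: choose a point $q\in P$.** Fix $o\in U$. For each $x\notin U$, put
$$C_x=\operatorname{conv}\bigl(\{o\}\cup\{p_i:x\notin U_i\}\bigr).$$
There are only finitely many distinct sets $C_x$. They all contain $o$. By $(*)$, any $d$ or fewer of them contain a common $p_i$, which also lies in $P$. Helly's theorem, applied to these sets together with $P$, gives a point $q\in P$ lying in every $C_x$.

**Step 2: show that $q\in U$.** Choose $r>0$ so that each $U_i$ contains the closed balls of radius $2r$ about $o$ and $p_i$.

Suppose $q\notin U$. By continuity, some point $c$ of the segment $[o,q]$ has distance exactly $r$ from the closed set $\mathbb R^d\setminus U$. Let $x=c+v$ be a nearest point of that set. Thus $|v|=r$, and the open ball $B(c,r)$ lies in $U$.

Since $c\in[o,q]\subseteq C_x$, one of the points $y$ generating $C_x$ satisfies $\langle y-c,v\rangle\ge0$. Choose $i$ with $x\notin U_i$ and $y\in\{o,p_i\}$. Then $z=y+2v$ lies in $U_i$, and
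$$\langle z-x,v\rangle=\langle y-c,v\rangle+r^2>0.$$
So the ray from $z$ through $x$ enters $B(c,r)$ just after passing $x$. Explicitly, for small $t>0$, the point $x'=x-t(z-x)$ satisfies
$$|x'-c|^2=r^2-2t\langle z-x,v\rangle+t^2|z-x|^2<r^2.$$
Now $x$ lies between $z\in U_i$ and $x'\in U\subseteq U_i$. Hence $x\in U_i$, a contradiction. ∎

**Sharpness.** For $d\ge2$, take $k$ copies of each of the $d$ sets
$$\{x\in\mathbb R^d:x_l<0\text{ for all }l\ne j\},\qquad j\in[d].$$
Any two distinct sets intersect exactly in the open negative orthant, so this is a $k$-flexible sunflower with $dk$ members. Each member meets the halfspace $\sum_lx_l>0$, which misses the center. Choose all the $p_i$ in that halfspace. ∎

## 3. Proof of Theorem 2

Let $F_1,\dots,F_m$ be the facets of $\Delta$. The code $\mathcal S_\Delta$ consists of $[n]$ and all subsets of the sets $F_j\cup\{n+1\}$, so it is intersection complete. Since $m\ge2$, we have $[n]\notin\Delta$. The maximal words are therefore $[n]$ and the $m$ sets $F_j\cup\{n+1\}$.

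**Lower bound.** Let $U_1,\dots,U_{n+1}$ be an open convex realization in $\mathbb R^d$, and put $A_j=\bigcap_{i\in F_j}U_i$. The only word containing two distinct facets is $[n]$. Hence $A_1,\dots,A_m$ is a $1$-flexible sunflower whose center misses $U_{n+1}$. The convex set $U_{n+1}$ meets every $A_j$, because $F_j\cup\{n+1\}$ is a word. Theorem 1 gives $m\le d$.

**Upper bound.** We use an explicit version of the cap-cutting idea of [4]. In $\mathbb R^m$, define open convex sets
$$W_i=\{x:x_j<0\text{ whenever }i\notin F_j\}\quad(i\in[n]),\qquad W_{n+1}=\Bigl\{x:\sum_jx_j>0\Bigr\}.$$
On the open negative orthant their word is $[n]$. At any other point some $x_j\ge0$, and the word is a subset of $F_j\cup\{n+1\}$. So all their words belong to $\mathcal S_\Delta$. The word equals $F_j\cup\{n+1\}$ on the nonempty open cone
$$R_j=\Bigl\{x:\sum_lx_l>0,\ \ x_l<0\text{ for all }l\ne j\Bigr\}.$$

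It remains to create the missing words. For each $\sigma\in\mathcal S_\Delta\setminus\{[n]\}$, choose $j$ with $\sigma\subseteq F_j\cup\{n+1\}$ and a unit vector $u_\sigma\in R_j$. Since $m\ge2$, these vectors can be chosen distinct. Let $B$ be the open unit ball. For small $\varepsilon>0$, the nonempty caps
$$K_\sigma=\{x\in B:\langle x,u_\sigma\rangle\ge1-\varepsilon\}$$
are pairwise disjoint and lie in their chosen cones. Put
$$U_i=(B\cap W_i)\setminus\bigcup_{\sigma\not\ni i}K_\sigma\qquad(i\in[n+1]).$$
Each $U_i$ is the intersection of $B$ with finitely many open halfspaces, so it is open and convex.

The word on $K_\sigma$ is now $\sigma$. Elsewhere in $B$ the words are unchanged, so $[n]$ still occurs. Outside $B$ the word is empty. Thus the $U_i$ realize $\mathcal S_\Delta$. ∎

For $N\ge3$, take as facets all $\lfloor(N-1)/2\rfloor$-element subsets of $[N-1]$. This gives an intersection complete code on $N$ neurons with open embedding dimension $\binom{N-1}{\lfloor(N-1)/2\rfloor}$.

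## 4. The results on closed embedding dimension

This section is independent of Sections 2 and 3.

**Theorem 4** ([1, Theorems 1.6, 1.8 and 1.9]). *Let $\mathcal C\subseteq2^{[n]}$ be intersection complete.*

* **(a)** *$\operatorname{cdim}\mathcal C\le\operatorname{odim}\mathcal C$.*
* **(b)** *Equality holds if $\mathcal C$ is a simplicial complex.*
* **(c)** *If $n\ge2$ and the largest word has size $d+1\ge1$, then $\operatorname{cdim}\mathcal C\le\min\{2d+1,n-1\}$.*

For (a) we shrink the sets as in [1], but avoid the theory of non-degenerate realizations. Part (b) is the argument of [1], included for completeness. For (c) we keep the convex hull construction of [1], which was inspired by Wegner and Perel'man. We replace its dual polytopes, Schlegel diagrams and face lemmas by coordinates, using the squared polynomials from the standard proof that cyclic polytopes are neighborly.

**Proof of (a).** Take an open convex realization $\mathcal U$ and a point $a_\sigma$ with word $\sigma$ for each $\sigma\in\mathcal C$. Let $B$ be an open ball about $0$ so small that $a_\sigma+B\subseteq U_i$ whenever $i\in\sigma$. Put
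$$V_i=\{x:x+B\subseteq U_i\}=\bigcap_{b\in B}(U_i-b).$$
This set is convex. It is closed because its complement is the open set $U_i^{\,c}-B$. By intersection completeness,
$$w_{\mathcal V}(x)=\bigcap_{y\in x+B}w_{\mathcal U}(y)\in\mathcal C$$
for every $x$. Also $w_{\mathcal V}(a_\sigma)=\sigma$. Hence $\mathcal V$ realizes $\mathcal C$. ∎

**Proof of (b).** Take a closed convex realization and a point $a_\sigma$ for each word $\sigma$. Intersect the sets with a closed ball containing all these points, obtaining a compact realization $\mathcal V$. Let $U_i$ be the open $\varepsilon$-neighborhood of $V_i$.

For small $\varepsilon$, the words at the points $a_\sigma$ do not change. If $\tau\notin\mathcal C$, then $\bigcap_{i\in\tau}V_i=\emptyset$, because $\mathcal C$ is closed under subsets. By compactness, $\bigcap_{i\in\tau}U_i=\emptyset$ for small $\varepsilon$. So $\mathcal U$ realizes $\mathcal C$, and (a) gives equality. ∎

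**Proof of (c).** For $x\in\mathbb R^n$, let $M(x)=\{i:x_i=\min_jx_j\}$. Suppose that for each nonempty $\sigma\in\mathcal C$ we have a point $a_\sigma\in\mathbb R^n$ with $M(a_\sigma)=\sigma$. Put
$$V_i=\operatorname{conv}\{a_\sigma:i\in\sigma\in\mathcal C\}.$$

Let $x\in V_i$. Write $x$ as a convex combination, with positive coefficients, of points $a_{\sigma_1},\dots,a_{\sigma_s}$ with $i\in\sigma_1\cap\dots\cap\sigma_s$. All these vectors attain their minimum at coordinate $i$, so
$$M(x)=\sigma_1\cap\dots\cap\sigma_s\in\mathcal C.$$
In particular, $x\in V_i$ implies $i\in M(x)$. Conversely, the same combination shows that $x\in V_j$ for every $j\in M(x)$. Thus $w_{\mathcal V}(x)=M(x)\in\mathcal C$ on $\bigcup_iV_i$, and $w_{\mathcal V}(a_\sigma)=\sigma$.

The $V_i$ therefore realize $\mathcal C$ in any affine subspace of positive dimension containing the $a_\sigma$. The empty word occurs because the $V_i$ are bounded. Two choices of points now give the two bounds.

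* Take $a_\sigma=-\mathbf 1_\sigma/|\sigma|$, where $\mathbf 1_\sigma$ is the indicator vector of $\sigma$. These points lie in the hyperplane $\sum_ix_i=-1$, of dimension $n-1$.
* Take $a_\sigma=(f_\sigma(i)-f_\sigma(0))_{i\in[n]}$, where
$$f_\sigma(t)=t^{2(d+1-|\sigma|)}\prod_{j\in\sigma}(t-j)^2.$$
On $[n]$, this polynomial is nonnegative and vanishes exactly on $\sigma$, so $M(a_\sigma)=\sigma$. Each $f_\sigma-f_\sigma(0)$ is monic of degree $2d+2$ with zero constant term. Hence the $a_\sigma$ lie in an affine subspace of dimension at most $2d+1$. ∎

## Appendix: Radon's proof of Helly's theorem

Induct on the number $N$ of sets. The case $N\le d+1$ is the hypothesis. If $N\ge d+2$, choose by induction a point $a_j$ lying in all sets except possibly the $j$th. These $N$ points are affinely dependent. Separating the positive and negative coefficients of a dependence, and rescaling, expresses one point $a$ as a convex combination of the $a_j$ in two ways with disjoint index sets. For each $j$, one of the two combinations omits $a_j$, so $a$ lies in the $j$th set. ∎
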